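\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\lsdim}{LsExtDim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\numberwithin{equation}{section}

\title{Countable asymptotic dimension and recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Dydak showed that a metric space $X$ of countable asymptotic dimension has large scale extension dimension at most $n\le\infty$ whenever the $n$-skeleton of $\Delta(X)$ is a large scale absolute extensor of $X$. We give a short, self-contained proof. Its core is an explicit rule that uses one map to the $n$-sphere to replace $n+2$ widely disjoint families by $n+1$. The proof needs only the $n$-sphere to be an extensor.
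\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to verify \textbf{Property A} of G.~Yu \cite{Yu} is to cut a space repeatedly into $R$-disjoint families until the pieces become uniformly bounded. This idea underlies \textbf{finite decomposition complexity} of Guentner, Tessera and Yu \cite{GTY}, \textbf{straight finite decomposition complexity} of Dranishnikov and Zarichnyi \cite{DZ}, and \textbf{countable asymptotic dimension} of Dydak \cite{Dy} (see \ref{CountableDef}). The last two properties are equivalent \cite{DV}.

Our subject is the main result of \cite{Dy}. Its terms are explained in \ref{ExtensorDef} and \ref{LsDimDef}.

\begin{Theorem}[Dydak {\cite[Theorem 7.6]{Dy}}]\label{DydakThm}
Suppose $n\le\infty$ and $X$ is a metric space of countable asymptotic dimension. If $\Delta(X)^{(n)}$ is a large scale absolute extensor of $X$, then $\lsdim(X)\le n$.
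\end{Theorem}

For $n=\infty$ this yields Property A. For finite $n$ it yields $\asdim(X)\le n$. That conclusion was known for spaces of finite asymptotic dimension, by Dranishnikov \cite{Dr} and Dydak--Mitra \cite{DM}, and its small scale counterpart is Isbell's comparison of the two uniform dimensions \cite[Chapter V]{Is}.

The only earlier argument for finite $n$ that we know is the original one. It extends a partition of unity over the pieces of a decomposition, one family after another. That requires an extension dimension of pairs with two control functions, two union lemmas, and nested inductions on compositions of those functions. The passage from existence of partitions of unity to the extension property \cite[Theorem 6.4]{Dy} also uses the theorem of Cencelj, Dydak and Vavpeti\v c \cite{CDV} on pushing maps into a skeleton.

Our induction involves no maps. Regard a cover by $k$ widely disjoint, uniformly bounded families as a coloring with $k$ colors. Suppose a set is the union of $q$ widely disjoint families of pieces, and each piece is colored with $n+1$ colors. Then the set is colored with $q(n+1)$ colors. Remove the surplus colors and proceed to the next level of the decomposition. To remove a color we use the following observation: every point of the boundary of the $(n+1)$-simplex has, among its first $n+1$ coordinates, one that is either $0$ or at least $\frac1{n+1}$.

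This rule and its use at each level (\ref{Recoloring} and \ref{AsdimProp}) are the contribution of the paper. The other ingredients adapt known arguments, and we prove them in full.
\begin{itemize}
\item Pushing a map off the interior of a simplex, the first step of \ref{Recoloring}, is classical. Its large scale form is in \cite[Section 5]{DM}.
\item Lemmas \ref{Averaging} and \ref{Existence} condense the construction of partitions of unity in \cite[Theorem 3.4]{DZ} and \cite[Sections 2 and 5]{Dy2}. In particular, we claim no new idea for $n=\infty$.
\item Lemma \ref{Extension} combines the interpolation of \cite[Lemma 4.1]{Dy} with a choice of vertices as in \cite{CDV}. We choose the vertices first, so the interpolation never leaves the $n$-skeleton and nothing has to be pushed back.
\end{itemize}

\section{Basic concepts}

This section fixes the terminology and records one estimate. Throughout, $X$ is a non-empty metric space. We write $B(A,r)=\{x\in X: d(x,A)<r\}$, where $d(x,\emptyset)=\infty$, and $a_+=\max(a,0)$.

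\begin{Definition}
A family of subsets of $X$ is \textbf{$r$-disjoint} if points of different members are more than $r$ apart. A set $Y\subset X$ is \textbf{$(k,r,D)$-colorable} if it is the union of the members of $k$ families, possibly empty, each of which is $r$-disjoint and consists of sets of diameter at most $D$. We call these families \textbf{colors}.

The inequality $\asdim(X)\le n$ means that for each $r>0$ there is $D<\infty$ such that $X$ is $(n+1,r,D)$-colorable.
\end{Definition}

\begin{Definition}[\cite{Dy}]\label{CountableDef}
Let $(n_i)_{i\ge1}$ be positive integers and $(R_i)_{i\ge1}$ positive reals. An \textbf{$(n_i,R_i)$-decomposition} of $X$ of length $m$ is a sequence $\VV_1,\dots,\VV_m$ of families of subsets of $X$ such that
\begin{itemize}
\item[1.] $\VV_1=\{X\}$,
\item[2.] for $i<m$, each $U\in\VV_i$ is the union of the members of at most $n_i$ subfamilies of $\VV_{i+1}$, each $R_i$-disjoint (we fix these and call their members the \textbf{pieces} of $U$),
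\item[3.] the diameters of the members of $\VV_m$ have a finite upper bound.
\end{itemize}
$X$ has \textbf{countable asymptotic dimension} if there is a sequence $(n_i)$ such that $X$ has an $(n_i,R_i)$-decomposition for every sequence $(R_i)$.
\end{Definition}

In \cite{Dy} the sequence $\VV_i$ is infinite and has a uniformly bounded term. We simply stop at that term.

\begin{Definition}
$\Delta(S)$ is the set of finitely supported probability vectors on a set $S$, with the $l_1$-metric. Elements of $S$ are identified with its vertices. The \textbf{$n$-skeleton} $\Delta(S)^{(n)}$ consists of the vectors whose support has at most $n+1$ elements, and $\Delta(S)^{(\infty)}=\Delta(S)$. Our model of the \textbf{$n$-sphere} is $\mathbb S^n=\Delta(\{0,\dots,n+1\})^{(n)}$.

A \textbf{partition of unity} on $Y\subset X$ is a function $f:Y\to\Delta(S)$, with coordinates $f_v$, $v\in S$. It is \textbf{$K$-cobounded} if each set $\{f_v>0\}$ has diameter at most $K$. It is \textbf{$(\lambda,C)$-Lipschitz} if $\|f(x)-f(y)\|\le\lambda\, d(x,y)+C$ for all $x,y\in Y$, and \textbf{$\lambda$-Lipschitz} if this holds with $C=0$.
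\end{Definition}

A function $\phi:T\to S$ extends linearly to $\phi_*:\Delta(T)\to\Delta(S)$. This map does not increase distances. It also preserves $n$-skeleta, since $\supp\phi_*(\mu)=\phi(\supp\mu)$.

\begin{Definition}[\cite{DM}]\label{ExtensorDef}
A set $Z\subset\Delta(S)$ is a \textbf{large scale absolute extensor} of $X$ if for each $\epsilon>0$ there is $\delta>0$ such that every $(\delta,\delta)$-Lipschitz map from a subset of $X$ to $Z$ has an $(\epsilon,\epsilon)$-Lipschitz extension $X\to Z$.
\end{Definition}

\begin{Definition}[\cite{Dy}]\label{LsDimDef}
The \textbf{large scale extension dimension} of $X$ is at most $n$, written $\lsdim(X)\le n$, if there are positive functions $\alpha$ and $M$ with the following property. Whenever $\epsilon,K>0$, $A\subset X$ and $\card(S)>\card(X\times\N)$, every $K$-cobounded $(\alpha(\epsilon),\alpha(\epsilon))$-Lipschitz map $A\to\Delta(S)^{(n)}$ has an $M(\epsilon,K)$-cobounded $(\epsilon,\epsilon)$-Lipschitz extension $X\to\Delta(S)^{(n)}$.
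\end{Definition}

Taking $A$ to be a point, one obtains cobounded $(\epsilon,\epsilon)$-Lipschitz maps $X\to\Delta(S)^{(n)}$ for all $\epsilon>0$. So \ref{LsDimDef} covers both of the conditions compared in \cite[Theorem 6.4]{Dy}.

\begin{Lemma}\label{Averaging}
Let $w_j:Y\to[0,\infty)$, $j\in J$, be $1$-Lipschitz functions on $Y\subset X$. Suppose that at each point at most $k$ of them are positive and their sum is at least $\ell>0$. If the maps $f_j:\{w_j>0\}\to\Delta(S)$ are $(\lambda,C)$-Lipschitz, then their \textbf{average} $f=\sum_j w_jf_j\big/\sum_j w_j$ is $(\lambda+4k/\ell,\,C)$-Lipschitz on $Y$.
\end{Lemma}

\begin{proof}
In all sums, terms with zero coefficient are omitted. Fix $x,y\in Y$, and let $a,b\in\Delta(J)$ be the normalizations of the vectors $w(x),w(y)\in l_1(J)$. Then
\[
\|a-b\|\le \frac{2\,\|w(x)-w(y)\|}{\|w(x)\|}\le\frac{4k}{\ell}\,d(x,y).
\]
With $c_j=\min(a_j,b_j)$ we have
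\[
f(x)-f(y)=\sum_j c_j\bigl(f_j(x)-f_j(y)\bigr)+\sum_j(a_j-c_j)f_j(x)-\sum_j(b_j-c_j)f_j(y).
\]
The first sum has norm at most $\lambda\,d(x,y)+C$. The norms of the other two add up to $\|a-b\|$.
\end{proof}

\section{Removing a color}

Here is the one step that depends on extending maps to a sphere.

\begin{Lemma}\label{Recoloring}
Suppose $n<\infty$ and $\mathbb S^n$ is a large scale absolute extensor of $X$. For all $k\ge n+1$ and $r>0$ there is $c=c(k,r)\ge0$ such that, for every $D$, each $(k,r+c,D)$-colorable set $Y\subset X$ is $(n+1,r,D+c)$-colorable.
\end{Lemma}

\begin{proof}
Put $c(n+1,r)=0$. The main case is $k=n+2$. Take $\delta$ from \ref{ExtensorDef} for $\epsilon=\frac1{(n+1)(r+2)}$, and put $t=4(n+2)/\delta$ and $c=2t$.

Let $\UU_0,\dots,\UU_{n+1}$ be the colors of $Y$, and let $Y_j=\bigcup\UU_j$. Average the vertices $j=0,\dots,n+1$ with weights $(t-d(x,Y_j))_+$. By \ref{Averaging} this gives a $\delta$-Lipschitz map $f$ from $Y$ to the $(n+1)$-simplex. Extend $f|f^{-1}(\mathbb S^n)$ to an $(\epsilon,\epsilon)$-Lipschitz map $g:Y\to\mathbb S^n$. If $f_j(x)=0$, then $f(x)\in\mathbb S^n$, so $g_j(x)=0$. Therefore
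\begin{equation}\label{Shrink}
\{g_j>0\}\subset B(Y_j,t)\qquad(0\le j\le n+1).
\end{equation}
For $0\le i\le n$ define subsets of $Y$ by
\[
P_i=\Bigl\{g_i\ge\tfrac1{n+1}\Bigr\},\qquad Q_i=\{g_i=0,\ g_{n+1}>0\}.
\]
These sets cover $Y$. Indeed, if $g_{n+1}(x)=0$, then the other $n+1$ coordinates add up to $1$, so $x$ lies in some $P_i$. If $g_{n+1}(x)>0$, then another coordinate vanishes, so $x$ lies in some $Q_i$.

The new $i$-th color is
\[
\{P_i\cap B(U,t):U\in\UU_i\}\ \cup\ \{Q_i\cap B(U,t):U\in\UU_{n+1}\}.
\]
By \eqref{Shrink} it covers $P_i\cup Q_i$, and its members have diameter at most $D+2t$. Each of its two halves is $r$-disjoint, because the old colors are $(r+2t)$-disjoint. Finally, if $x\in P_i$ and $y\in Q_i$, then
\[
\tfrac1{n+1}\le g_i(x)-g_i(y)\le\epsilon\,(d(x,y)+1),
\]
so $d(x,y)>r$. This settles the case $k=n+2$.

For larger $k$, remove one color at a time. Put $c'=c(k-1,r)$, $c''=c(n+2,r+c')$ and $c=c'+c''$. Recoloring the union of the first $n+2$ colors shows that $Y$ is $(k-1,r+c',D+c'')$-colorable. By induction it is $(n+1,r,D+c)$-colorable.
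\end{proof}

\section{Constructing and extending partitions of unity}

The two lemmas of this section lead from decompositions to the property in \ref{LsDimDef}. They hold in every metric space.

\begin{Lemma}\label{Existence}
For every $\epsilon>0$ and every sequence $(n_i)$ there is a sequence $(R_i)$ with the following property. If $X$ has an $(n_i,R_i)$-decomposition of length $m$, then there are $D>0$ and an $\epsilon$-Lipschitz map $u:X\to\Delta(X)$ such that each $u(x)$ is supported on at most $n_1\cdots n_{m-1}$ points of $B(x,D)$.
\end{Lemma}

\begin{proof}
Put $\rho_1=1$, $\rho_{i+1}=\rho_i+2^{i+2}n_i/\epsilon$ and $R_i=2\rho_{i+1}$. Given a decomposition, discard its empty sets. Choose $D$ so that $D-\rho_m$ bounds the diameters in $\VV_m$.

For $i=m,\dots,1$ and $U\in\VV_i$ we construct a $2^{1-i}\epsilon$-Lipschitz map $u^{i,U}:B(U,\rho_i)\to\Delta(X)$ whose value at $x$ is supported on at most $n_i\cdots n_{m-1}$ points of $B(x,D)$. Then $u=u^{1,X}$ is the required map.

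Let $u^{m,U}$ be constant, equal to a point of $U$. For $i<m$, let $u^{i,U}$ be the average of the maps $u^{i+1,V}$ over the pieces $V$ of $U$, with weights $(\rho_{i+1}-d(x,V))_+$. At a point of $B(U,\rho_i)$ at most $n_i$ weights are positive, by $R_i$-disjointness, and one of them exceeds $\rho_{i+1}-\rho_i$. This gives the claim about supports. By \ref{Averaging}, the Lipschitz constant is at most $2^{-i}\epsilon+4n_i/(\rho_{i+1}-\rho_i)=2^{1-i}\epsilon$.
\end{proof}

\begin{Lemma}\label{Extension}
Let $n\le\infty$ and $\epsilon,D>0$. Suppose $u:X\to\Delta(X)^{(n)}$ is $\frac\epsilon2$-Lipschitz and $\supp u(x)\subset B(x,D)$ for all $x$. Then there are $\delta,C>0$ with the following property. If $A\subset X$ and $\card(S)>\card(X\times\N)$, then every $(\delta,\delta)$-Lipschitz map $f:A\to\Delta(S)^{(n)}$ has an $(\epsilon,\epsilon)$-Lipschitz extension $g:X\to\Delta(S)^{(n)}$, which is $(K+C)$-cobounded if $f$ is $K$-cobounded.
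\end{Lemma}

\begin{proof}
Put $r=16/\epsilon$, $L=r+D$ and $C=4L$. Choose $\delta>0$ so that $(3L+1)\delta$ is less than $\frac\epsilon2$ and, if $n<\infty$, less than $\frac1{n+1}$.

Let $N=B(A,L)$. Pick $p:N\to A$ with $p|A=\mathrm{id}$ and $d(x,p(x))<L$ for all $x\in N$. The map $F=f\circ p$ is $(\delta,(2L+1)\delta)$-Lipschitz. The set $S_0=\bigcup_{a\in A}\supp f(a)$ has cardinality at most $\card(X\times\N)$, so we can choose $\phi:X\to S$ such that
\begin{itemize}
\item[a.] for $z\in N$, $\phi(z)$ is a vertex of largest weight in $F(z)$,
\item[b.] $\phi$ maps $X\setminus N$ injectively into $S\setminus S_0$.
\end{itemize}
Let $g$ be the average of $F$ and $\phi_*\circ u$ with weights $w(x)=(r-d(x,A))_+$ and $r-w(x)$. Then $g$ extends $f$. Both averaged maps are $(\frac\epsilon2,\epsilon)$-Lipschitz and $8/r=\epsilon/2$, so $g$ is $(\epsilon,\epsilon)$-Lipschitz by \ref{Averaging}.

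\textbf{Dimension.} Assume $n<\infty$. Outside $B(A,r)$ we have $g=\phi_*\circ u$, which takes values in the $n$-skeleton. If $x\in B(A,r)$ and $z\in\supp u(x)$, then $z\in N$ and $\|F(x)-F(z)\|\le(3L+1)\delta<\frac1{n+1}$. The vertex $\phi(z)$ has weight at least $\frac1{n+1}$ in $F(z)$, hence positive weight in $F(x)$. Thus $\supp g(x)\subset\supp F(x)$, and $g(x)$ lies in the $n$-skeleton.

\textbf{Coboundedness.} Let $g_v(x)>0$. If $v\notin S_0$, then $x\in B(z,D)$ for the unique $z$ with $\phi(z)=v$. If $v\in S_0$, then $F_v(z)>0$ for some $z\in N$ that either equals $x$ or lies in $\supp u(x)$. So $x$ is within $2L$ of the point $p(z)\in\{f_v>0\}$. In both cases $\{g_v>0\}$ has diameter at most $K+4L$ if $f$ is $K$-cobounded.
\end{proof}

\section{Countable asymptotic dimension}

We now recolor at each level of a decomposition and deduce Theorem \ref{DydakThm}.

\begin{Proposition}\label{AsdimProp}
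Suppose $X$ has countable asymptotic dimension and $n<\infty$. If $\mathbb S^n$ or $\Delta(X)^{(n)}$ is a large scale absolute extensor of $X$, then $\asdim(X)\le n$.
\end{Proposition}

\begin{proof}
The conclusion is trivial for finite $X$. Otherwise, a retraction of the set $X$ onto $n+2$ of its points induces a $1$-Lipschitz retraction of $\Delta(X)^{(n)}$ onto a copy of $\mathbb S^n$. So under either hypothesis $\mathbb S^n$ is a large scale absolute extensor of $X$, and \ref{Recoloring} applies.

Let $(n_i)$ be as in \ref{CountableDef}. Given $r>0$, put
\[
R_0=r,\qquad R_i=R_{i-1}+c\bigl((n+1)n_i,\,R_{i-1}\bigr),
\]
and take an $(n_i,R_i)$-decomposition $\VV_1,\dots,\VV_m$. We claim that for $i=m,\dots,1$ there is $D_i$ such that all members of $\VV_i$ are $(n+1,R_{i-1},D_i)$-colorable. The case $i=1$ proves the proposition.

For $i=m$ the claim holds because the members of $\VV_m$ have bounded diameters. Let $i<m$ and $U\in\VV_i$. The pieces of $U$ are $(n+1,R_i,D_{i+1})$-colorable. So is the union of any $R_i$-disjoint family of them, by merging colors with the same number. Hence $U$ is $((n+1)n_i,R_i,D_{i+1})$-colorable. By \ref{Recoloring} it is $(n+1,R_{i-1},D_i)$-colorable, with $D_i=D_{i+1}+R_i-R_{i-1}$.
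\end{proof}

\begin{Theorem}\label{Main}
Suppose $X$ has countable asymptotic dimension and $n\le\infty$. If $n$ is finite, suppose also that $\mathbb S^n$ or $\Delta(X)^{(n)}$ is a large scale absolute extensor of $X$. Then $\lsdim(X)\le n$.
\end{Theorem}

\begin{proof}
It suffices to find, for each $\epsilon>0$, a map $u$ as in \ref{Extension}, since we can then put $\alpha(\epsilon)=\delta$ and $M(\epsilon,K)=K+C$.

If $n=\infty$, apply \ref{Existence} to $\frac\epsilon2$ and the sequence $(n_i)$ from \ref{CountableDef}.

If $n<\infty$, apply \ref{Existence} to $\frac\epsilon2$ and the constant sequence $n_i=n+1$. By \ref{AsdimProp}, $X$ is $(n+1,R_1,D')$-colorable for some $D'$. Such a coloring is a decomposition of length $2$, so $u$ takes values in $\Delta(X)^{(n)}$.
\end{proof}

The two applications announced in \cite{Dy} also follow directly.

\begin{Corollary}\label{Characterization}
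If $X$ has countable asymptotic dimension and $n<\infty$, then these conditions are equivalent:
\begin{itemize}
\item[a.] $\asdim(X)\le n$,
\item[b.] $\Delta(X)^{(n)}$ is a large scale absolute extensor of $X$,
\item[c.] $\mathbb S^n$ is a large scale absolute extensor of $X$.
\end{itemize}
\end{Corollary}

\begin{proof}
By \ref{AsdimProp}, each of b) and c) implies a). Assume a). As in the last proof, \ref{Existence} and \ref{Extension} show that $\Delta(S)^{(n)}$ is a large scale absolute extensor of $X$ for all sufficiently large sets $S$. Every non-empty set $T$ is a retract of such an $S$, so the same holds for $\Delta(T)^{(n)}$. This gives b) and c).
\end{proof}

\begin{Corollary}[\cite{Dy}]
Countable asymptotic dimension implies Property A.
\end{Corollary}

\begin{proof}
Given $R,\eta>0$, we need $D>0$ and finite non-empty sets $A_x\subset B(x,D)\times\N$ such that $|A_x\triangle A_y|<\eta\,|A_x\cap A_y|$ whenever $d(x,y)\le R$. Take an $\epsilon$-Lipschitz map $u$ from \ref{Existence}, with supports of size at most $k$. Put $q=2k/\epsilon$ and
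\[
A_x=\{(z,j):1\le j\le\lceil q\,u_z(x)\rceil\}.
\]
Then $|A_x|\ge q$, and $d(x,y)\le R$ gives $|A_x\triangle A_y|\le q\epsilon R+2k=q\epsilon(R+1)$. Any sufficiently small $\epsilon$ works.
\end{proof}

\begin{Remark}
For a proper metric space $X$, condition c) of \ref{Characterization} holds exactly when the Higson corona $\nu(X)$ has covering dimension at most $n$ (see \cite{DM}). Hence $\asdim(X)=\dim\nu(X)$ for unbounded proper spaces of countable asymptotic dimension. This is the application to Dranishnikov's problem \cite{Dr} indicated in \cite[Remark 7.8]{Dy}. It uses hypothesis c), whereas Theorem \ref{DydakThm} assumes b).
\end{Remark}

\begin{Remark}
The length $m$ of a decomposition is known only after all the $R_i$ have been chosen. This causes no difficulty in \ref{AsdimProp}, where $R_i$ is determined by $R_{i-1}$ and $n_i$.

By comparison, in the arXiv text of \cite{Dy}, Claim 2 in the proof of Theorem 7.6 invokes Lemma 7.5. In the notation used there, that lemma asks for $E^{P(i)+N(i)}(\epsilon)\ge\frac2{R_i+1}$, where $P(i)$ depends on $m$. Since $E(x)<x$ and $\frac2{R_i+1}=E^{N(i)}(\epsilon)$, we do not see how this requirement is met. The proof above is independent of that step.
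\end{Remark}

\end{document}
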